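\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\newtheorem{ques}[thm]{Question}

\newcommand{\mad}{\operatorname{mad}}
\newcommand{\df}{\operatorname{def}}
\newcommand{\eps}{\varepsilon}

\title{A sharp bound on the maximum average degree for flexible list coloring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A graph is weighted $\eps$-flexibly $k$-choosable if, for all lists of size $k$ and all nonnegative weights on the vertex--color pairs, some proper coloring from the lists collects an $\eps$ fraction of the total weight. Bi and Bradshaw asked whether graphs of maximum average degree less than $k$ are $\eps(k)$-flexibly $k$-choosable, and they proved this for $k=3$. We answer the question affirmatively for every $k$. Our main result is that for $k\geq 4$, every $K_{k+1}$-free graph $G$ with
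$$\mad(G)\leq k+\frac{1}{5k^2}$$
is weighted $\eps(k)$-flexibly $k$-choosable, and that the same holds for DP-coloring. For graphs of bounded clique number we raise the bound to $(2-o(1))k$, which is asymptotically best possible.
\end{abstract}

\maketitle

\section{Introduction}

All graphs here are finite and simple. Let $G$ be a graph, $v\in V(G)$ and $A\subseteq V(G)$. We write $d(v)$ for the degree of $v$ and $d_A(v)$ for the number of neighbors of $v$ in $A$. The number of edges of $G[A]$ is $e(A)$, and the number of edges between disjoint sets $A$ and $B$ is $e(A,B)$. The \emph{maximum average degree} $\mad(G)$ is the maximum of $2e(A)/|A|$ over nonempty sets $A$. We abbreviate $A\cup\{v\}$ to $A+v$ and $A\setminus\{v\}$ to $A-v$.

\subsection{Known results on flexible list coloring}

Suppose that each vertex $v$ has a list $L(v)$ of $k$ colors. A \emph{weighted request} gives a weight $\omega(v,c)\geq0$ to each pair with $c\in L(v)$. The graph $G$ is \emph{weighted $\eps$-flexibly $k$-choosable} if for all such $L$ and $\omega$ there is a proper coloring $\varphi$ from the lists with
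$$\sum_{v}\omega(v,\varphi(v))\geq\eps\sum_{v}\sum_{c\in L(v)}\omega(v,c).$$
The word ``weighted'' is dropped if we only consider weights $0$ and $1$, with at most one requested color at each vertex. By linearity of expectation, weighted flexibility follows if there is a random proper coloring $\varphi$ with $\Pr(\varphi(v)=c)\geq\eps$ for all $v$ and all $c\in L(v)$.

These notions are due to Dvo\v r\'ak, Norin, and Postle~\cite{DNP}. They proved that $(k-2)$-degenerate graphs are weighted $\eps(k)$-flexibly $k$-choosable; better values of $\eps(k)$ were found in~\cite{KMMP,Adak}. They also proved the following.

\begin{thm}[Dvo\v r\'ak, Norin, and Postle~\cite{DNP}]\label{thm:DNP}
For every $k\geq2$ there is $\eps>0$ such that each graph $G$ with $\mad(G)<k-1+\frac{2}{k+2}$ is $\eps$-flexibly $k$-choosable.
\end{thm}

They reached $\mad(G)\leq k$ in the unweighted setting under the additional assumption that $G$ is $(k-1)$-choosable. A greedy coloring from lists of size $k$ exists whenever $\mad(G)<k$, and $K_{k+1}$ shows that this inequality cannot be relaxed. Bi and Bradshaw asked whether flexibility holds in the same range.

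\begin{ques}[Bi and Bradshaw~\cite{BB}]\label{q}
Given $k\geq2$, is there $\eps>0$ such that all graphs $G$ with $\mad(G)<k$ are $\eps$-flexibly $k$-choosable?
\end{ques}

The case $k=2$ concerns forests, which are weighted $\frac12$-flexibly $2$-choosable~\cite{DNP}. The next case is already difficult.

\begin{thm}[Bi and Bradshaw~\cite{BB}]\label{thm:BB}
Every graph $G$ with $\mad(G)<3$ is weighted $2^{-30}$-flexibly $3$-choosable.
\end{thm}

For $k=4$, Bi and Bradshaw~\cite{BB2} proved flexibility when $\mad(G)<\frac{11}{3}$. We know of no improvement of Theorem~\ref{thm:DNP} for $k\geq5$; see~\cite{FLY} for a recent summary. Under a maximum degree condition the answer is known: Bradshaw, Masa\v r\'ik, and Stacho~\cite{BMS} showed that $K_{k+1}$-free graphs of maximum degree $k\geq3$ are weighted $\frac{1}{2k^4}$-flexibly $k$-choosable.

\subsection{Known results on DP-coloring and critical graphs}

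We work with DP-coloring, introduced by Dvo\v r\'ak and Postle~\cite{DP}. A \emph{cover} $(H,L)$ of $G$ consists of pairwise disjoint \emph{lists} $L(v)$, $v\in V(G)$, and a graph $H$ on their union. The vertices of $H$ are called \emph{colors}. For each $uv\in E(G)$, the edges of $H$ between $L(u)$ and $L(v)$ form a matching, and $H$ has no other edges. In a \emph{$k$-cover} all lists have size exactly $k$. We write $L(A)=\bigcup_{v\in A}L(v)$.

An \emph{$L$-coloring} of a set $A\subseteq V(G)$ is a choice of pairwise nonadjacent colors $\varphi(v)\in L(v)$, $v\in A$. The number $\chi_{\rm DP}(G)$ is the least $m$ such that $V(G)$ has an $L$-coloring whenever all lists have size at least $m$. An ordinary list assignment gives a cover in which $(u,c)$ is joined to $(v,c)$ for each edge $uv$, so results on covers apply to list coloring.

Call a connected graph a \emph{GDP-tree} if each of its blocks is a complete graph or a cycle.

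\begin{thm}[Dvo\v r\'ak and Postle~\cite{DP}; Bernshteyn, Kostochka, and Pron~\cite{BKP}]\label{thm:GDP}
If a connected graph $G$ has a cover with $|L(v)|\geq d(v)$ for all $v$ and with no $L$-coloring, then $G$ is a GDP-tree.
\end{thm}

The classical lower bounds on the number of edges in color-critical graphs are due to Dirac~\cite{Dirac} and Gallai~\cite{Gallai}. Dirac's bound was extended to list coloring in~\cite{KS02} and to DP-coloring in~\cite{BK}. Bradshaw, Choi, Kostochka, and Xu~\cite{BCKX} improved Gallai's bound for DP-critical graphs; see~\cite{Bra} for later work. They use the potential method of Kostochka and Yancey~\cite{KY}, but they let the potential of a vertex depend on the size of its list. Coloring part of the graph, or deleting a few colors, then produces a smaller instance of the same problem with a controlled potential. The present paper is built on this idea. A potential was also used by Bradshaw, Choi, and Kostochka~\cite{BCK} for flexible DP-coloring with three colors.

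\subsection{Our results}

The main theorem goes slightly beyond the range of Question~\ref{q}.

\begin{thm}\label{thm:main}
For every $k\geq4$ there is $\eps>0$ with the following property. If $G$ is a $K_{k+1}$-free graph with $\mad(G)\leq k+\frac1{5k^2}$ and $(H,L)$ is a $k$-cover of $G$, then there is a random $L$-coloring $\varphi$ of $G$ with $\Pr(\varphi(v)=c)\geq\eps$ for all $v\in V(G)$ and $c\in L(v)$.
\end{thm}

A graph with $\mad(G)<k$ is $K_{k+1}$-free. So Theorem~\ref{thm:main} and the known cases $k\in\{2,3\}$ answer Question~\ref{q}, also for weighted requests.

\begin{cor}\label{cor:main}
For every $k\geq2$ there is $\eps>0$ such that each graph $G$ with $\mad(G)<k$ is weighted $\eps$-flexibly $k$-choosable.
\end{cor}

Table~\ref{tab} compares the bounds.

\begin{table}[h]
\centering
\begin{tabular}{|r||c|c|c||c|}
\hline
 & \multicolumn{3}{c||}{all graphs} & $K_{k+1}$-free graphs\\
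\hline
$k$ & DNP~\cite{DNP} & BB~\cite{BB,BB2} & This paper & This paper\\
\hline\hline
3 & 2.4000 & $3^*$ & & \\
4 & 3.3333 & 3.6666 & $4^*$ & 4.0125\\
5 & 4.2857 & & $5^*$ & 5.0080\\
6 & 5.2500 & & $6^*$ & 6.0055\\
10 & 9.1666 & & $10^*$ & 10.0020\\
\hline
\end{tabular}
\medskip
\caption{Values $d$ for which $\mad(G)<d$ implies flexible $k$-choosability. An asterisk marks a sharp value.}\label{tab}
\end{table}

If a clique of fixed size is forbidden, then the bound nearly doubles.

\begin{thm}\label{thm:clique}
For all $r\geq3$ and $0<\eta<1$ and all sufficiently large $k$, there is $\eps>0$ such that the conclusion of Theorem~\ref{thm:main} holds for every $k$-cover of every $K_r$-free graph $G$ with $\mad(G)\leq(2-\eta)k$.
\end{thm}

The constant $2$ is best possible, because Tutte's construction~\cite{Des} gives triangle-free $k$-degenerate graphs that are not $k$-colorable. The corresponding statement for list coloring without requests is due to Kostochka and Stiebitz~\cite{KS00}.

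\subsection{Outline of the proof and structure of the paper}

The main difficulty is that degrees are unbounded, so many requests can compete at one vertex. We proceed in four steps.

\begin{enumerate}
\item We give a vertex $v$ the potential $2|L(v)|-k$ and an edge the potential $-2$. A missing color then costs as much as an edge to a colored vertex.

\item We bound the potential of minimal uncolorable graphs. It is at most $-|V(G)|/(3k)$. If $\mad(G)\leq k$, then, with two exceptions, some subset has potential below $-k$.

\item By minimizing a potential we find a set $X$ of vertices of bounded degree such that, however $G-X$ is colored, all subsets of $X$ have almost nonnegative potential. By Step 2, the coloring extends to $X$ even if one vertex is precolored or $k/2$ colors are forbidden. The exceptions are prevented by forbidding a single color outside $X$.

\item The linear bound in Step 2 lets us impose many distant restrictions on $X$ at once. We choose them at random and finish by induction.
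\end{enumerate}

Section~\ref{sec:setup} defines the potential and states the bounds of Step 2, which are proved in Sections~\ref{sec:GDP} and~\ref{sec:min}. The set $X$ is studied in Section~\ref{sec:X}. Theorems~\ref{thm:main} and~\ref{thm:clique} are proved in Sections~\ref{sec:random} and~\ref{sec:clique}, respectively.

\section{The setup}\label{sec:setup}

Fix $k\geq4$. From now on every list has at most $k$ colors, and lists may be empty. When colors are deleted from lists, $H$ is replaced by its subgraph induced by the remaining colors. If $\varphi$ is an $L$-coloring of $S$ and $v\notin S$, then $L_\varphi(v)$ is the set of colors of $L(v)$ adjacent to no color used by $\varphi$. Thus $|L_\varphi(v)|\geq|L(v)|-d_S(v)$.

The \emph{potential} of a set $A\subseteq V(G)$ is
$$\rho_L(A)=\sum_{v\in A}\bigl(2|L(v)|-k\bigr)-2e(A).$$

A set $A$ is \emph{$L$-minimal} if it has no $L$-coloring but all its proper subsets have one. Every set without an $L$-coloring contains an $L$-minimal set. If $A$ is $L$-minimal, then $G[A]$ is connected and $d_A(v)\geq|L(v)|$ for all $v\in A$.

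A set is \emph{exceptional} if it is a single vertex with an empty list, or if it induces $K_k$ and all its lists have size $k-1$. In both cases its potential is $-k$.

\begin{thm}\label{thm:pot}
Let $(H,L)$ be a cover of a $K_{k+1}$-free graph $G$, with lists of size at most $k$, such that $V(G)$ is $L$-minimal.
\begin{enumerate}
\item[(a)] We have $\rho_L(V(G))\leq-\frac{|V(G)|}{3k}$.
\item[(b)] If $\mad(G)\leq k$ and $\rho_L(A)\geq-k$ for all $A\subseteq V(G)$, then $V(G)$ is exceptional.
\end{enumerate}
\end{thm}

Two simple lemmas will be used throughout.

\begin{lemma}\label{lem:shift}
If $\varphi$ is an $L$-coloring of $S$ and $A\cap S=\emptyset$, then
$$\rho_{L_\varphi}(A)\geq\rho_L(A\cup S)-\rho_L(S).$$
Equality holds only if $|L_\varphi(v)|=|L(v)|-d_S(v)$ for all $v\in A$.
\end{lemma}

\begin{proof}
The right side equals $\rho_L(A)-2\sum_{v\in A}d_S(v)$.
\end{proof}

\begin{lemma}\label{lem:greedy}
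Let $G[A]$ be connected, with $|L(v)|\geq d_A(v)$ for all $v\in A$. Then $A$ has an $L$-coloring if either
\begin{enumerate}
\item[(a)] $|L(u)|>d_A(u)$ for some $u\in A$, or
\item[(b)] there are adjacent $u,u'\in A$ such that $G[A-u]$ is connected and some color of $L(u)$ has no neighbor in $L(u')$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), color greedily in order of decreasing distance from $u$. For (b), give $u$ that color and apply (a) to $A-u$ and $u'$.
\end{proof}

\section{Properties of GDP-trees}\label{sec:GDP}

For a graph $T$, let $\df(T)=\sum_{v\in V(T)}(k-d_T(v))$, where $d_T$ is the degree in $T$. An \emph{end block} of a connected graph $T$ is a block containing at most one cut vertex; it may be $T$ itself. For an end block $B$, let $B^\circ$ be the set of its vertices that are not cut vertices of $T$. The next lemma is a form of Gallai's count~\cite{Gallai}.

\begin{lemma}\label{lem:tree}
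Let $T$ be a $K_{k+1}$-free GDP-tree of maximum degree at most $k$.
\begin{enumerate}
\item[(a)] $\df(T)\geq|V(T)|/2$.
\item[(b)] For every end block $B$, the vertices of $B^\circ$ contribute at least $k-1$ to $\df(T)$.
\item[(c)] $\df(T)\geq k$, with equality only if $T$ is $K_1$ or $K_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
The claims are clear for $T=K_1$. Otherwise each block is $j$-regular for some $1\leq j\leq k-1$ and has at least $j+1$ vertices.

(a) Choose a root vertex, and for each block $B$ let $p(B)$ be its vertex closest to the root. Divide a charge of $2|E(B)|$ equally among the vertices of $B-p(B)$. Each vertex receives charge from at most one block $B$. It receives $|V(B)|$ if $B$ is complete and at most $3$ if $B$ is a cycle. So a vertex in no block $K_k$ receives at most $k-1$. The blocks $K_k$ are pairwise disjoint, since $2(k-1)>k$. If $B=K_k$, then $p(B)$ has at most one edge outside $B$ and receives at most $2$. Hence the vertices of $B$ receive at most $k(k-1)+2$ in total. Therefore $2|E(T)|\leq(k-1+\frac2k)|V(T)|\leq(k-\frac12)|V(T)|$.

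(b) If $B$ is $j$-regular, then the contribution is $(k-j)|B^\circ|\geq(k-j)j\geq k-1$.

(c) If $T$ has two end blocks, then $\df(T)\geq2k-2>k$. If $T$ is a single $j$-regular block, then $\df(T)\geq(k-j)(j+1)\geq k$, with equality only for $T=K_k$.
\end{proof}

Now let $G$ and $L$ be as in Theorem~\ref{thm:pot}, and write $V=V(G)$. Define the nonnegative integers
$$s(v)=d(v)-|L(v)|,\qquad t(v)=k-|L(v)|,\qquad\sigma=\sum_{v\in V}s(v),\qquad\tau=\sum_{v\in V}t(v).$$
Then
\begin{equation}\label{eq:st}
\rho_L(V)=-(\sigma+\tau)\qquad\text{and}\qquad2e(V)=k|V|+\sigma-\tau.
\end{equation}
A vertex $v$ is \emph{low} if $s(v)=0$. Let $\Lambda$ be the set of low vertices, let $W=V\setminus\Lambda$, and let $w=|W|$, so that $w\leq\sigma$. A \emph{low component} is the vertex set $C$ of a component of $G[\Lambda]$. A coloring of $V\setminus C$ leaves at least $d_C(v)$ colors at each $v\in C$ and does not extend to $C$. So $G[C]$ is a GDP-tree by Theorem~\ref{thm:GDP}, and Lemma~\ref{lem:tree} applies to it.

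\begin{proof}[Proof of Theorem~\ref{thm:pot}(a)]
For $v\in\Lambda$ we have $k-d_\Lambda(v)=t(v)+d_W(v)$. Also $e(\Lambda,W)\leq kw+\sigma\leq(k+1)\sigma$. By Lemma~\ref{lem:tree}(a), $|\Lambda|/2\leq\tau+(k+1)\sigma$. Hence
$$|V|\leq2\tau+(2k+3)\sigma\leq3k(\sigma+\tau)=-3k\rho_L(V).\qedhere$$
\end{proof}

\section{Properties of a minimum counterexample $G$}\label{sec:min}

In this section we prove Theorem~\ref{thm:pot}(b). Let $G$, with the cover $(H,L)$, be a counterexample with the fewest vertices. We keep the notation of Section~\ref{sec:GDP} and write $\rho=\rho_L$. By the choice of $G$, the following holds whenever $L'$ is obtained from $L$ by deleting colors.
\begin{equation}\label{eq:ind}
\text{If $Y\subsetneq V$ is $L'$-minimal and $\rho_{L'}(A)\geq-k$ for all $A\subseteq Y$, then $Y$ is exceptional for $L'$.}
\end{equation}

\subsection{General observations}

\begin{obs}\label{obs:basic}
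We have $1\leq w\leq\sigma\leq k/2$ and $\sigma\leq\tau\leq k-1$. Each $x\in W$ has $s(x)\leq\sigma-w+1$.
\end{obs}

\begin{proof}
By~\eqref{eq:st} and the hypotheses, $\sigma+\tau\leq k$ and $\sigma\leq\tau$. If $w=0$, then $G$ is a GDP-tree with $\df(G)=\tau\leq k$ whose list sizes equal its degrees. By Lemma~\ref{lem:tree}(c), $V$ is then exceptional, a contradiction. So $w\geq1$. The other claims follow since $s\geq1$ on $W$.
\end{proof}

In particular, $|V|\geq2$. The next lemma is modeled on the bound for the potential of proper subsets in~\cite[Section~4.1]{BCKX}.

\begin{lemma}\label{lem:gap}
If $\emptyset\neq S\subsetneq V$, then $\rho(S)\geq0$. If moreover $\rho(S)=0$, then $G-S$ is $K_1$ or $K_k$.
\end{lemma}

\begin{proof}
Suppose that $\rho(S)\leq0$. Take an $L$-coloring $\varphi$ of $S$ and an $L_\varphi$-minimal set $Y\subseteq V\setminus S$. By Lemma~\ref{lem:shift}, every $A\subseteq Y$ satisfies
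$$\rho_{L_\varphi}(A)\geq\rho(A\cup S)-\rho(S)\geq-k.$$
By~\eqref{eq:ind}, $Y$ is exceptional, so equality holds for $A=Y$. Thus $\rho(S)=0$ and $\rho(Y\cup S)=-k$. This proves the first claim for all $S$. That claim now shows that $Y\cup S$ is not a proper subset of $V$, which gives the second.
\end{proof}

\begin{lemma}\label{lem:full}
Every low vertex has a list of size $k$.
\end{lemma}

\begin{proof}
Suppose that $u$ is low and $t(u)\geq1$. If none of the $k-t(u)$ neighbors of $u$ had a larger list than $u$, then $\tau\geq t(u)(k-t(u)+1)\geq k$, contrary to Observation~\ref{obs:basic}. So choose a neighbor $x$ of $u$ with $|L(x)|>|L(u)|$, taking $x\in W$ if possible.

Give $x$ a color with no neighbor in $L(u)$, and let $L'$ denote the remaining lists on $V-x$. Let $Y\subseteq V-x$ be $L'$-minimal. Since $|L'(u)|>d_{V-x}(u)$, we have $u\notin Y$. By Lemmas~\ref{lem:shift} and~\ref{lem:gap}, every $A\subseteq Y$ satisfies
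$$\rho_{L'}(A)\geq\rho(A+x)-\rho(\{x\})\geq0-k.$$
By~\eqref{eq:ind}, $Y$ is exceptional for $L'$, and equality holds for $A=Y$. It follows that
$$\rho(Y+x)=0,\qquad|L(x)|=k,\qquad\text{and}\qquad|L(y)|=d_{Y+x}(y)\ \text{ for all }y\in Y.$$

By Lemma~\ref{lem:gap}, $G-(Y+x)$ is $K_1$ or $K_k$. It contains $u$, which is adjacent to $x$ and has degree less than $k$. So it is $K_1$, and $V=Y\cup\{x,u\}$. As $d(x)\geq k$, the vertex $x$ has at least $k-1$ neighbors in $Y$. Therefore $G[Y]=K_k$. Since $G$ is $K_{k+1}$-free, exactly one vertex $y_0\in Y$ is not adjacent to $x$. Hence $x$ is low, and $W$ is exactly the set of neighbors of $u$ in $Y$.

By the choice of $x$, each $y\in W$ has $|L(y)|\leq|L(u)|\leq k-1$. But $|L(y_0)|=k-1$, and the other vertices of $Y$ have lists of size $k$. As $W\neq\emptyset$, we get $W=\{y_0\}$ and $|L(u)|=k-1$. So $k-1=d(u)=2$, contrary to $k\geq4$.
\end{proof}

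By Lemma~\ref{lem:gap}, every list has size at least $k/2$. So a vertex of $W$ has degree greater than $w$, and $\Lambda\neq\emptyset$. By Lemma~\ref{lem:full},
\begin{equation}\label{eq:count}
\sum_{x\in W}d(x)=kw+\sigma-\tau\leq kw,\qquad\text{and}\qquad e(C,W)=\df(G[C])\ \text{ for each low component }C.
\end{equation}

\subsection{Subgraphs induced by low vertices}

Let $x,y$ be nonadjacent neighbors of a low vertex $u$. A color of $L(x)$ and a color of $L(y)$ \emph{save} $u$ if together they have at most one neighbor in $L(u)$. The definition of a cover gives the following.

\begin{obs}\label{obs:save}
Let $F\subseteq L(x)$ and $F'\subseteq L(y)$ be nonempty. If no pair in $F\times F'$ saves $u$, then the neighborhoods of $F$ and $F'$ in $L(u)$ are disjoint and have sizes $|F|$ and $|F'|$.
\end{obs}

\begin{lemma}\label{lem:two}
We have $w\geq2$. If $W$ consists of two nonadjacent vertices, then they have no common low neighbor.
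\end{lemma}

\begin{proof}
If $w=1$, then $G[\Lambda]$ is $K_1$ or $K_k$ by~\eqref{eq:count} and Lemma~\ref{lem:tree}(c). As low vertices have degree $k$, this gives $G=K_{k+1}$, a contradiction.

Now let $W=\{x,y\}$ with $xy\notin E(G)$, and let $u$ be a common low neighbor. The low component $C$ containing $u$ induces neither $K_1$ nor $K_k$, so $e(C,W)>k$. Another low component would have at least $k$ edges to $W$, so $C=\Lambda$ by~\eqref{eq:count}. Since $|L(x)|+|L(y)|=2k-\tau>k$, Observation~\ref{obs:save} gives colors for $x$ and $y$ that save $u$. They extend to $C$ by Lemma~\ref{lem:greedy}(a), a contradiction.
\end{proof}

Let $C\subseteq\Lambda$ induce a connected graph. A vertex $x\in W$ \emph{splits} $C$ if there are adjacent vertices $u,u'\in C$, neither of them a cut vertex of $G[C]$, such that $x$ is adjacent to $u$ but not to $u'$.

\begin{lemma}\label{lem:split}
If $x$ splits pairwise disjoint sets $C_1,\dots,C_m$ with no edges between them, then
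$$\sum_{i=1}^m\bigl(d_{C_i}(x)-1\bigr)\leq s(x).$$
\end{lemma}

\begin{proof}
Take an $L$-coloring $\varphi$ of the vertices outside $\{x\}\cup C_1\cup\dots\cup C_m$. Then $|L_\varphi(x)|\geq\sum_id_{C_i}(x)-s(x)$. Each color $c\in L_\varphi(x)$, when given to $x$, leaves some $C_i$ uncolorable. It suffices to show that for each $C=C_i$ at most one color $c$ does so.

Let $c$ be such a color, let $L^c$ denote the remaining lists on $C$, and let $u,u'$ witness that $x$ splits $C$. All $v\in C$ have $|L^c(v)|\geq d_C(v)$. By Lemma~\ref{lem:greedy}(b), applied at $u$ and at $u'$, the sets $L^c(u)$ and $L^c(u')=L_\varphi(u')$ are perfectly matched in $H$. So $L^c(u)$ does not depend on $c$. By Lemma~\ref{lem:greedy}(a), $|L^c(u)|=d_C(u)<|L_\varphi(u)|$. Hence $L_\varphi(u)\setminus L^c(u)$ is a single color that does not depend on $c$, and $c$ is its unique neighbor in $L(x)$.
\end{proof}

\begin{lemma}\label{lem:end}
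Let $C$ be a low component and let $B$ be an end block of $G[C]$. Then some vertex of $W$ is adjacent to some but not all vertices of $B^\circ$.
\end{lemma}

\begin{proof}
Suppose not. Let $B$ be $j$-regular. Then all vertices of $B^\circ$ have the same set $A$ of neighbors in $W$, and $a:=|A|=k-j\geq1$.

\medskip
{\bf Case 1:} $B$ contains a cut vertex $p$ of $G[C]$. Then $p$ has more than $j$ low neighbors, so some $x\in A$ is not adjacent to $p$. This $x$ splits $V(B)$. By Lemma~\ref{lem:split} and Observation~\ref{obs:basic},
$$k-w\leq k-a=j\leq|B^\circ|\leq s(x)+1\leq\sigma-w+2\leq k/2-w+2.$$
Thus $k=4$ and equality holds throughout. Since $2\leq w\leq\sigma=2$, we get $w=a=|B^\circ|=2$. There are four edges between $B^\circ$ and $W$. By Lemma~\ref{lem:tree}(b), another end block of $G[C]$ gives at least three more edges to $W$. The degrees in $W$ sum to at most $8$, so the two vertices of $W$ are nonadjacent. This contradicts Lemma~\ref{lem:two}.

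\medskip
{\bf Case 2:} $B=G[C]$. Then $|C|\geq k+1-a$. If $A$ were a clique, then $G[C\cup A]$ would have minimum degree at least $k$. Since $\mad(G)\leq k$, this would force $|C|=k+1-a$ and $G[C\cup A]=K_{k+1}$. So $A$ contains two nonadjacent vertices.

Take an $L$-coloring $\varphi$ of $V\setminus(C\cup A)$ and fix $u\in C$. By Observation~\ref{obs:basic}, each $x\in A$ satisfies
\begin{equation}\label{eq:A}
|L_\varphi(x)|\geq|C|+d_A(x)-s(x)\geq k/2+(w-a)+d_A(x).
\end{equation}
Suppose that two nonadjacent vertices of $A$ have remaining colors that save $u$. Use these colors. Then color the rest of $A$ greedily, as~\eqref{eq:A} allows, and extend to $C$ by Lemma~\ref{lem:greedy}(a). This colors $G$, a contradiction.

So Observation~\ref{obs:save} gives $|L_\varphi(x)|+|L_\varphi(y)|\leq k$ for all distinct nonadjacent $x,y\in A$. By~\eqref{eq:A}, $w=a$ and $d_A(x)=d_A(y)=0$ for all such pairs. Hence $A=W$ is independent. The neighborhoods in $L(u)$ of the sets $L_\varphi(x)$, $x\in W$, are pairwise disjoint and have size at least $k/2$. Thus $w=2$, again contradicting Lemma~\ref{lem:two}.
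\end{proof}

\subsection{The final count}

Let $C$ be a low component. By Lemma~\ref{lem:split}, a vertex $x$ that splits $C$ satisfies
\begin{equation}\label{eq:2s}
d_C(x)\leq s(x)+1\leq2s(x).
\end{equation}
So there are at most $2\sigma\leq k$ edges between $C$ and the vertices that split it.

Let $B$ be a $j$-regular end block of $G[C]$. Let $a$ be the number of vertices of $W$ adjacent to all of $B^\circ$, and let $P$ be the set of those adjacent to some but not all of $B^\circ$. Since $G[B^\circ]$ is connected, every vertex of $P$ splits $C$. Each vertex of $B^\circ$ has exactly $q:=k-j-a$ neighbors in $P$. By Lemma~\ref{lem:end}, $P\neq\emptyset$, and so $1\leq q\leq|P|-1$. Therefore
$$e(B^\circ,P)\geq|B^\circ|\geq j=k-a-q\geq k-w+1>k/2.$$
Two end blocks would give more than $k$ edges to vertices that split $C$. Hence $B=G[C]$.

Now~\eqref{eq:2s} gives
$$q|C|=e(C,P)\leq2\sum_{x\in P}s(x)\leq2(\sigma-a)\leq k-2a.$$
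As $|C|>k/2$, we get $q=1$. Then $|C|\geq j+1=k-a$, so $a=0$ and equality holds throughout, including in~\eqref{eq:2s}. Thus $P=W$, and each $x\in W$ has $s(x)=1$ and $d_C(x)=2$.

This holds for every low component, so by Lemma~\ref{lem:split} there is only one. Each $x\in W$ therefore has $d(x)\leq w+1$ and $|L(x)|\leq w\leq k/2$. Since $w\geq2$, we get $\tau\geq k$, contrary to Observation~\ref{obs:basic}. This proves Theorem~\ref{thm:pot}(b).\qed

\section{A special set $X$ of vertices}\label{sec:X}

The next lemma supplies the part of the graph that will be colored last.

\begin{lemma}\label{lem:X}
Let $0<d_1<d_2$, and let $G$ be a nonempty graph of average degree at most $d_1$. Then $V(G)$ has a partition into a nonempty set $X$ and a possibly empty set $Z$ such that $d(v)\leq\frac{d_1d_2}{d_2-d_1}$ for all $v\in X$, and
$$2e(Y)+2e(Y,Z)\leq d_2|Y|\qquad\text{for all }Y\subseteq X.$$
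\end{lemma}

\begin{proof}
Put $n=|V(G)|$ and $\pi(S)=d_2|S|-2e(S)$. Let $Z_0$ be the set of vertices of degree greater than $\frac{d_1d_2}{d_2-d_1}$. The degree sum is at most $d_1n$, so
$$\pi(Z_0)\leq d_2|Z_0|<(d_2-d_1)n\leq\pi(V(G)).$$
Choose $Z\supseteq Z_0$ with $\pi(Z)$ minimum, and let $X=V(G)\setminus Z$. Then $X\neq\emptyset$, and the required inequality says that $\pi(Z\cup Y)\geq\pi(Z)$.
\end{proof}

For the rest of this section and the next, let $G$ be a nonempty graph with a $k$-cover $(H,L)$ as in Theorem~\ref{thm:main}. Put
$$\delta=\frac1{4k^2}\qquad\text{and}\qquad D=32k^4.$$
Take $X$ and $Z$ from Lemma~\ref{lem:X} with $d_1=k+\frac1{5k^2}$ and $d_2=k+\delta$. The vertices of $X$ have degree at most $20k^2(k+1)^2\leq D$, and
\begin{equation}\label{eq:rho0}
\rho^0(Y):=k|Y|-2e(Y)-2e(Y,Z)\geq-\delta|Y|\qquad\text{for all }Y\subseteq X.
\end{equation}
Since $\rho^0$ takes integer values, $\rho^0(Y)\geq0$ when $|Y|<4k^2$. In particular, $d_Z(v)\leq k/2$ for all $v\in X$.

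A set $U$ of colors is \emph{thin} if it has at most one color in each list. A coloring \emph{avoids} $U$ if it uses no color of $U$. For $Y\subseteq X$, let
$$\rho^U(Y)=\rho^0(Y)-2|U\cap L(Y)|.$$
If $\varphi$ is an $L$-coloring of $Z$ and $L'(v)=L_\varphi(v)\setminus U$, then
\begin{equation}\label{eq:lists}
|L'(v)|\geq k-d_Z(v)-|U\cap L(v)|\ \text{ for }v\in X,\qquad\text{and so}\qquad\rho_{L'}(Y)\geq\rho^U(Y).
\end{equation}

\begin{lemma}\label{lem:extend}
Let $X'\subseteq X$, let $U\subseteq L(X')$ be thin, and let $\beta\geq0$ be an integer. Suppose that
\begin{enumerate}
\item[(i)] $\rho^U(Y)\geq\beta-k-\delta(|Y|+1)$ for all $Y\subseteq X'$, and
\item[(ii)] each $K_k$ in $G[X']$ has a vertex whose list is disjoint from $U$.
\end{enumerate}
Then there is a set $U^*\subseteq L(Z)$ with $|U^*|\leq1$, empty if $\beta\geq1$, such that every $L$-coloring of $Z$ avoiding $U^*$ extends to an $L$-coloring of $Z\cup X'$ avoiding $U$.
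\end{lemma}

\begin{proof}
Call $Q\subseteq X'$ \emph{dangerous} if $G[Q]=K_k$ and $d_Z(v)+|U\cap L(v)|=1$ for all $v\in Q$. An $i$-element subset $I$ of a dangerous set has $\rho^U(I)=i(k-1-i)$. This equals $-k$ for $i=k$ and is nonnegative otherwise. By (i), there is no dangerous set if $\beta\geq1$. Also, two distinct dangerous sets $Q,Q'$ would give
$$\rho^U(Q\cup Q')\leq\rho^U(Q)+\rho^U(Q')-\rho^U(Q\cap Q')\leq-2k,$$
contrary to (i). So there is at most one.

If there is no dangerous set, let $U^*=\emptyset$. Otherwise let $Q$ be the dangerous set. Since $\rho^0(Q)=k-2e(Q,Z)\geq0$, some $y\in Q$ has no neighbor in $Z$, and hence has a color in $U$. By (ii), some $y'\in Q$ has no color in $U$, and hence has a unique neighbor $z\in Z$. As $|L(y')|=k$, there is a color $c'\in L(y')$ with no neighbor in $L(y)\setminus U$. Let $U^*=N_H(c')\cap L(z)$.

Suppose that a coloring $\varphi$ of $Z$ avoids $U^*$ and has no extension as claimed. Let $L'(v)=L_\varphi(v)\setminus U$, and let $Y\subseteq X'$ be $L'$-minimal. By Theorem~\ref{thm:pot}(a), \eqref{eq:lists} and (i),
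$$|Y|\leq3k\bigl(k+\delta(|Y|+1)\bigr)\leq3k^2+\tfrac3{16}(|Y|+1).$$
So $|Y|+1\leq\frac{16}{13}(3k^2+1)<4k^2$. By integrality, \eqref{eq:rho0} now gives $\mad(G[Y])\leq k$, and (i) gives $\rho_{L'}(A)\geq\rho^U(A)\geq-k$ for all $A\subseteq Y$. By Theorem~\ref{thm:pot}(b), $Y$ is exceptional for $L'$.

Every $v\in Y$ has $|L'(v)|\geq k/2-1>0$, so $G[Y]=K_k$ and its lists have size $k-1$. Since $-k=\rho_{L'}(Y)\geq\rho^U(Y)\geq-k$, equality holds in~\eqref{eq:lists} at each vertex of $Y$. Thus $Y$ is the dangerous set $Q$. As $\varphi$ avoids $U^*$, we have $c'\in L'(y')$. This color has no neighbor in $L'(y)$, so $Y$ has an $L'$-coloring by Lemma~\ref{lem:greedy}(b), a contradiction.
\end{proof}

\begin{cor}\label{cor:extend}
\leavevmode
\begin{enumerate}
\item[(a)] Let $U\subseteq L(X)$ be thin with $|U|\leq k/2$. There is $U^*\subseteq L(Z)$ with $|U^*|\leq1$, empty if $|U|<k/2$, such that every $L$-coloring of $Z$ avoiding $U^*$ extends to an $L$-coloring of $G$ avoiding $U$.
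\item[(b)] Let $v\in X$ and $c\in L(v)$. There is a thin set $U^*\subseteq L(Z)$ with $|U^*|\leq k/2$ such that every $L$-coloring of $Z$ avoiding $U^*$ extends to an $L$-coloring of $G$ that gives $v$ the color $c$.
\end{enumerate}
\end{cor}

\begin{proof}
For (a), apply Lemma~\ref{lem:extend} with $X'=X$ and $\beta=k-2|U|$.

For (b), take $X'=X-v$, $U=N_H(c)\cap L(X')$ and $\beta=2d_Z(v)$. Condition (ii) holds because $G$ is $K_{k+1}$-free. Condition (i) holds because
$$\rho^U(Y)\geq\rho^0(Y)-2d_Y(v)=\rho^0(Y+v)-\rho^0(\{v\})\geq-\delta(|Y|+1)-k+2d_Z(v).$$
If $d_Z(v)=0$, use the set $U^*$ given by the lemma. Otherwise $\beta\geq1$, so the lemma imposes no condition on the coloring of $Z$, and we take $U^*=N_H(c)\cap L(Z)$. In both cases the resulting coloring of $G-v$ avoids $N_H(c)$, so $v$ can receive $c$.
\end{proof}

\section{Random colorings}\label{sec:random}

We show that every small restriction on $X$ that can be met at all can be met with probability bounded away from zero. Put
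$$R=8k^2,\qquad N=kD^{2R+1},\qquad\alpha=\frac1{4N}.$$

\begin{lemma}\label{lem:random}
Every $L$-coloring $\varphi$ of $Z$ has a random extension $\psi$ to $G$ with the following property. If $U\subseteq L(X)$, $|U|\leq k$, and some extension of $\varphi$ to $G$ avoids $U$, then $\Pr(\psi\text{ avoids }U)\geq\alpha^{|U|}$.
\end{lemma}

\begin{proof}
For $v\in X$, let $\Gamma(v)$ be the set of vertices at distance at most $2R$ from $v$ in $G[X]$. Then $|L(\Gamma(v))|\leq N$. Form a set $M$ by including each color of $L(X)$ independently with probability $1/N$. Call $v\in X$ \emph{clean} if $|M\cap L(\Gamma(v))|\leq k$ and $\Gamma(v)$ has an $L_\varphi$-coloring avoiding $M$. Let $M'$ consist of the colors of $M$ in the lists of clean vertices.

We claim that $\varphi$ always has an extension avoiding $M'$. If not, let $L'(v)=L_\varphi(v)\setminus M'$, and let $Y\subseteq X$ be $L'$-minimal. By Corollary~\ref{cor:extend}(a) with $U=\emptyset$, the set $Y$ has an $L_\varphi$-coloring. So $M'$ meets $L(Y)$, and $Y$ contains a clean vertex $v$. Since $\Gamma(v)$ has an $L'$-coloring, $Y\not\subseteq\Gamma(v)$. As $G[Y]$ is connected, it follows that $|Y|\geq R$.

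Count the pairs $(c,y)$ in which $c\in M'\cap L(Y)$ and $y\in Y$ is at distance at most $R$ in $G[X]$ from the vertex whose list contains $c$. Each $c$ is in at least $R$ pairs, since $G[Y]$ is connected. Each $y$ is in at most $k$ pairs: if $y$ is paired with a color of a clean vertex $v'$, then all colors paired with $y$ lie in $M\cap L(\Gamma(v'))$. Hence $|M'\cap L(Y)|\leq k|Y|/R=|Y|/(8k)$. By~\eqref{eq:rho0} and~\eqref{eq:lists},
$$\rho_{L'}(Y)\geq-\Bigl(\frac1{4k^2}+\frac1{4k}\Bigr)|Y|\geq-\frac{5|Y|}{16k}>-\frac{|Y|}{3k}.$$
This contradicts Theorem~\ref{thm:pot}(a) and proves the claim. For each outcome $M$, fix an extension $\psi$ of $\varphi$ avoiding $M'$.

Now let $U$ be as in the statement. Let $F$ be the union of the sets $L(\Gamma(v))$ over the vertices $v$ whose lists meet $U$. Then $U\subseteq F$ and $|F|\leq N|U|$. If $M\cap F=U$, then all these vertices are clean, so $U\subseteq M'$ and $\psi$ avoids $U$. This event has probability at least $N^{-|U|}(1-1/N)^{N|U|}\geq\alpha^{|U|}$.
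\end{proof}

As in~\cite{DNP,DMMP}, the induction keeps track of the probability of avoiding colors as well as that of using them.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show by induction on $|V(G)|$ that $G$ has a random $L$-coloring $\psi$ such that
\begin{enumerate}
\item[(P1)] $\Pr(\psi\text{ avoids }U)\geq\alpha^{2|U|}$ for every thin set $U$ with $|U|\leq k/2$, and
\item[(P2)] $\Pr(\psi(v)=c)\geq\alpha^{2k}$ for all $v\in V(G)$ and $c\in L(v)$.
\end{enumerate}
This is trivial for the graph with no vertices. Otherwise take $X$ and $Z$ as in Section~\ref{sec:X}. Choose a random coloring $\varphi$ of $G[Z]$ by induction and, given $\varphi$, choose $\psi$ by Lemma~\ref{lem:random}.

For (P1), write $U_X=U\cap L(X)$ and $U_Z=U\cap L(Z)$. If $|U_X|<k/2$, then by Corollary~\ref{cor:extend}(a) every $\varphi$ has an extension avoiding $U_X$. So $\psi$ avoids $U$ with probability at least $\alpha^{2|U_Z|}\alpha^{|U_X|}\geq\alpha^{2|U|}$. If $|U_X|=k/2$, then $U=U_X$. The coloring $\varphi$ avoids the set $U^*$ of Corollary~\ref{cor:extend}(a) with probability at least $\alpha^2$. Since $|U|\geq2$, the coloring $\psi$ avoids $U$ with probability at least $\alpha^2\alpha^{|U|}\geq\alpha^{2|U|}$.

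For $v\in Z$, (P2) holds by induction. Let $v\in X$ and $c\in L(v)$. With probability at least $\alpha^k$, the coloring $\varphi$ avoids the set $U^*$ of Corollary~\ref{cor:extend}(b). Then $\varphi$ has an extension avoiding the $k-1$ colors of $L(v)\setminus\{c\}$. By Lemma~\ref{lem:random}, $\Pr(\psi(v)=c)\geq\alpha^k\alpha^{k-1}$.

So the theorem holds with $\eps=\alpha^{2k}$.
\end{proof}

\section{Bound for graphs without large cliques}\label{sec:clique}

Here Theorem~\ref{thm:pot} is replaced by the DP version of a theorem of Johansson.

\begin{thm}[Bernshteyn~\cite{Ber}]\label{thm:Ber}
For each fixed $r$, every $K_r$-free graph $G$ of maximum degree at most $\Delta$ satisfies $\chi_{\rm DP}(G)=O(\Delta\log\log\Delta/\log\Delta)$ as $\Delta\to\infty$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:clique}]
Let $\Delta=\lceil8k/\eta\rceil$. By Theorem~\ref{thm:Ber}, for large $k$ every $K_r$-free graph of maximum degree at most $\Delta$ has $\chi_{\rm DP}\leq\eta k/4-1$. We construct by induction a random $L$-coloring that avoids each thin set $U$ with probability at least $(2k)^{-|U|}$ and uses each color with probability at least $\eps:=(2k)^{-k}/(\Delta^2+1)$.

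For nonempty $G$, apply Lemma~\ref{lem:X} with $d_1=(2-\eta)k$ and $d_2=(2-\eta/2)k$. Each $v\in X$ has $d(v)\leq\Delta$ and $d_Z(v)\leq(1-\eta/4)k$. Partition $X$ into $\Delta^2+1$ possibly empty classes so that distinct vertices of a class are at distance at least $3$ in $G[X]$. Choose a random coloring $\varphi$ of $G[Z]$ by induction. Independently, choose a uniformly random color $c_v\in L(v)$ for each $v\in X$. Then do one of the following, each with probability $1/2$.
\begin{enumerate}
\item Delete $c_v$ from the list of each $v\in X$.
\item Choose a class uniformly at random, and give the color $c_v$ to each vertex $v$ of this class for which $c_v\in L_\varphi(v)$.
\end{enumerate}
In either case every uncolored vertex keeps at least $\eta k/4-1$ colors, so the coloring can be completed.

Let $U$ be thin and let $i=|U\cap L(X)|$. If $i\geq1$, then, given $\varphi$, option (1) deletes these $i$ colors with probability $\frac12k^{-i}\geq(2k)^{-i}$. Together with the induction hypothesis, this proves the first property.

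Next let $v\in X$ and $c\in L(v)$. The set $N_H(c)\cap L(Z)$ is thin and has at most $k-1$ elements, so $c\in L_\varphi(v)$ with probability at least $(2k)^{-(k-1)}$. Given this, option (2) assigns $c$ to $v$ with probability $\frac1{2k(\Delta^2+1)}$. For $v\in Z$ the second property holds by induction.
\end{proof}

{\bf Concluding remarks.} Theorem~\ref{thm:main} does not extend to DP-coloring with $k=3$. Subdivide an edge $xy$ of $K_4$ by a vertex $u$, and add a vertex $z$ adjacent to $u$ and $y$. The resulting graph is $K_4$-free and has maximum average degree $3$. Label each list by $1,2,3$ and match equal labels along every edge, except that $1$ and $2$ are exchanged along $xu$. Then $x$ and $y$ always receive the same label, and $z$ cannot receive $3$.

We have not determined how far the bound $k+\frac1{5k^2}$ can be raised for $K_{k+1}$-free graphs. It must stay below $k+\frac{k-2}{2k+1}$, the maximum average degree of the Haj\'os join of two copies of $K_{k+1}$. Finally, our proof gives $\eps=k^{-O(k^3)}$. It would be interesting to know whether $1/\eps$ can be polynomial in $k$ in Corollary~\ref{cor:main}.

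\end{document}
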